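\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\newcommand{\true}{\mathsf{t}}
\newcommand{\false}{\mathsf{f}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\ntp}{\overline{\mathit{tp}}}
\newcommand{\mc}{\mathit{mc}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\until}{\mathbin{\mathsf{U}}}
\newcommand{\since}{\mathbin{\mathsf{S}}}
\newcommand{\nxt}{\mathord{\bigcirc}}
\newcommand{\prv}{\mathord{\bullet}}
\newcommand{\freeze}[2]{{\downarrow^{#1}}#2.\,}
\newcommand{\emap}{[\,]}
\newcommand{\MTLd}{MTL$^{\downarrow}$}
\newcommand{\Monitor}{\textsf{MonitorMTL}$^{\downarrow}$}
\newcommand{\Up}{\mathsf{Up}}
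\newcommand{\Down}{\mathsf{Down}}
\newcommand{\Settle}{\mathsf{Settle}}

\title{A Short Correctness Proof for\\ Monitoring Out-of-order Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We give a short proof that the out-of-order monitor of Basin,
  Klaedtke, and Z\u{a}linescu is observationally sound and complete.
  The proof covers the whole logic, including the past connectives and
  the freeze quantifier, and all ways of refining an observation. It
  rests on a local invariant: what a gate has stored is correct, and
  what it still waits for is unknown. We also show that the monitor's
  test for constant gates must not recognize one particular tautology,
  since the theorem is false otherwise. On all other gates, our tests
  agree with the published ones.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A monitor for a distributed system cannot count on hearing about events
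in the order in which they happened. Basin, Klaedtke, and
Z\u{a}linescu~\cite{BKZ19} model what such a monitor knows by an
\emph{observation}, a finite timed word with explicit gaps. Over
observations they define a three-valued semantics for \MTLd, metric
temporal logic with freeze quantifiers. Their algorithm \Monitor{}
maintains a circuit whose gates are partially evaluated propositional
formulas. It splits gates when a time point is inserted, clones them
when a data value arrives, and passes truth values upward. Their main
theorem~\cite[Theorem~5.4]{BKZ19} says that the algorithm reports the
specification's value at a time point as soon as this value is Boolean,
and reports nothing else.

The difficulty is that the algorithm is incremental and lazy: it creates
a gate for a new valuation only if another gate depends on it. The
published proof describes the resulting state globally. It defines which
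valuations are relevant and determines how they change when a register
is assigned. It then shows by nested inductions that all relevant gates
exist, and by further nested inductions that each is equivalent to a
prescribed formula~\cite[Lemmas~5.6--5.8]{BKZ19}.

In this paper, we replace that description by a local invariant. Every
constant stored in a gate is correct, and every input that a gate still
waits for is present and has an unknown value. One induction on the
formula then shows that all gates have the right values. We never need
to know which gates exist. The invariant is preserved because each
recursive procedure repairs the violations at its argument and leaves no
new ones. Splitting and cloning are handled by one lemma about copying
gates, whose core is the absorption law. The monotonicity of the
semantics follows from the same lemma. No result of~\cite{BKZ19} is
used.

One correction is unavoidable. In~\cite{BKZ19}, a gate counts as
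constant if it is \emph{equivalent} to a Boolean constant. Taken
literally, this makes the theorem false, because a gate for ``next'' or
``previous'' can become $\tp\vee\neg\tp$ while the semantics says
``unknown'' (Example~\ref{ex:hazard}). We therefore test gates by
constant propagation, and we prove that this changes the outcome for no
other gate (Lemma~\ref{lem:tests}). For specifications without these two
connectives, the tests are thus exactly the published ones.

Section~\ref{sec:prelim} fixes the logic, and Section~\ref{sec:algo}
states the monitor. Section~\ref{sec:correct} contains the proof.
Section~\ref{sec:compare} checks our statement of the monitor against
the published pseudocode. Sections~\ref{sec:related}
and~\ref{sec:concl} discuss related work and conclude.

\section{Preliminaries}
\label{sec:prelim}

Apart from liveness, the notions in this section come
from~\cite{BKZ19}.

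\subsubsection*{Truth Values.}

We use Kleene's strong three-valued logic~\cite{Kleene}. The connectives
$\wedge$ and $\vee$ are minimum and maximum in the chain
$\false<\bot<\true$, negation swaps $\true$ and $\false$, and $a\to b$
is $\neg a\vee b$. In particular, the distributive and absorption laws
hold. All connectives are monotonic in the \emph{knowledge order}, in
which $a\preceq b$ iff $a=\bot$ or $a=b$.

An \emph{assignment} $\eta$ maps propositions to truth values, and
$\eta(\Psi)$ is the value of the propositional formula $\Psi$.
Assignments are compared pointwise. A proposition $p$ is \emph{live} in
$\Psi$ under $\eta$ if it has an occurrence such that all subformulas
containing this occurrence, from $p$ up to $\Psi$, have the value
$\bot$. These are the propositions that survive constant propagation.
There is one iff $\eta(\Psi)=\bot$.

\begin{lemma}
  \label{lem:kleene}
  Let $\eta\preceq\eta'$.
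  \begin{enumerate}
  \item[(a)] $\eta(\Psi)\preceq\eta'(\Psi)$, and every proposition that
    is live under $\eta'$ is live under $\eta$.
  \item[(b)] If $\eta'(p)=\bot$ for all $p$ that are live under $\eta$,
    then $\eta'(\Psi)=\eta(\Psi)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part~(a) is monotonicity, applied to each subformula. For~(b), we may
  assume $\eta(\Psi)=\bot$, and we use induction on $\Psi$. If $\Psi$ is
  a proposition, it is live. Otherwise, its Boolean direct subformulas
  keep their values by~(a). The others keep the value $\bot$ by
  induction, since their live propositions are live in $\Psi$.
\end{proof}

\subsubsection*{Observations.}

An \emph{observation} is a finite sequence of \emph{letters}. A letter
is an interval $J\subseteq\mathbb{Q}_{\geq0}$ together with a partial
interpretation $\sigma_J$ of the predicate symbols and a partial map
$\rho_J$ from registers to data values. It is a \emph{time point} if $J$
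is a singleton, and a \emph{gap} otherwise. Letters are ordered by time,
and $J\pm1$ denotes the neighbors of $J$. The initial observation $w_0$
is the single gap $[0,\infty)$ with empty maps. All others arise from it
by the following transformations.
\begin{description}
\item[(T1)] Split a gap $K$ at $\tau\in K$ into the \emph{pieces}
  $K\cap[0,\tau)$, $\{\tau\}$, and $K\cap(\tau,\infty)$, all with empty
  maps. The first piece is absent if $\tau=0$.
\item[(T2)] Remove a bounded gap $K$.
\item[(T3.1)] Extend $\sigma_{\{\tau\}}$ at a time point $\{\tau\}$.
\item[(T3.2)] Extend $\rho_{\{\tau\}}$ at a time point $\{\tau\}$ by
  $r\mapsto d$.
\end{description}
Note that gaps have empty maps and are never adjacent.

\subsubsection*{Metric Temporal Logic.}

The formulas of \MTLd{} are built from the atomic formulas $\true$ and
$Q(\bar x)$ by $\neg$, $\vee$, the freeze quantifier $\freeze{r}{x}$,
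and the temporal connectives $\until_I$ (until), $\since_I$ (since),
$\nxt_I$ (next), and $\prv_I$ (previous), where $I$ is an interval. We
fix a closed formula $\phi$ and adopt the normalizations
of~\cite{BKZ19}. Namely, $\phi$ is not atomic, different occurrences of
subformulas are distinguished, and each quantifier has its own variable
and its own copy of its register.

The \emph{propositions} of an observation $w$ are of two kinds.
\begin{itemize}
\item A \emph{node} $\gamma^{J,\nu}$ consists of a subformula $\gamma$
  of $\phi$, a letter $J$, and a partial valuation $\nu$ of the
  variables frozen above $\gamma$. The nodes $\phi^{J,\emap}$ are the
  \emph{roots}.
\item The \emph{timing propositions} are $\tp^K$, $\ntp^K$, and
  $\mc_I^{K,J}$, for letters $J\leq K$.
\end{itemize}
A proposition \emph{mentions} the letters in its superscript. Timing
propositions and nodes of atomic formulas are called \emph{leaves}.

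The semantics is an assignment $\theta_w$ to these propositions. The
value of $\tp^K$ is $\true$ for a time point and $\bot$ for a gap, and
$\ntp^K$ has the negated value. Let $K-J$ be the nonempty set of the
nonnegative differences between elements of $K$ and of $J$. Then
$\mc_I^{K,J}$ is $\true$ if $K-J\subseteq I$, is $\false$ if $K-J$ is
disjoint from $I$, and is $\bot$ otherwise. The node $\true^{J,\nu}$ has
the value $\true$. The node $Q(\bar x)^{J,\nu}$ has the truth value of
$\nu(\bar x)\in\sigma_J(Q)$ if both sides are defined, and $\bot$
otherwise. Any other node $\gamma^{J,\nu}$ has the value of the formula
listed for $\gamma$ below, where
$M_K:=\mc_I^{K,J}\wedge\alpha^{K,\nu}$.
\begin{align*}
  \neg\alpha:\quad & \neg\alpha^{J,\nu}\\
  \alpha\vee\beta:\quad & \alpha^{J,\nu}\vee\beta^{J,\nu}\\
  \freeze{r}{x}\alpha:\quad & \alpha^{J,\nu[x\mapsto\rho_J(r)]},
    \text{ or $\alpha^{J,\nu}$ if $\rho_J(r)$ is undefined}\\
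  \alpha\until_I\beta:\quad & \textstyle\bigvee_{K\geq J}
    \big(\tp^K\wedge\mc_I^{K,J}\wedge\beta^{K,\nu}\wedge
    \bigwedge_{J\leq H<K}(\tp^H\to\alpha^{H,\nu})\big)\\
  \nxt_I\alpha:\quad & (M_J\wedge\neg\tp^J)\vee
    (M_{J+1}\wedge\tp^J\wedge\tp^{J+1})\vee(M_{J+2}\wedge\neg\tp^{J+1})
\end{align*}
Disjuncts that refer to a missing letter are dropped, and so is the
first disjunct for $\nxt_{\{0\}}$. The clauses for $\since_I$ and
$\prv_I$ are the mirror images of those for $\until_I$ and $\nxt_I$.

\subsubsection*{Correctness Requirements.}

In iteration $i$, a monitor receives an observation $w_i$, which for
$i>0$ results from $w_{i-1}$ by finitely many transformations. It may
output \emph{verdicts} $(\tau,b)$ with $b\in\{\true,\false\}$. The
monitor is \emph{observationally sound} if, for each verdict $(\tau,b)$
of iteration $i$, the letter $\{\tau\}$ occurs in $w_i$ and
$\theta_{w_i}(\phi^{\{\tau\},\emap})=b$. It is \emph{observationally
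  complete} if it has output a verdict for $\tau$ by the end of
iteration $i$ whenever $\{\tau\}$ occurs in $w_i$ and
$\theta_{w_i}(\phi^{\{\tau\},\emap})$ is Boolean. Since $\phi$ is
closed, other initial valuations give the same values as $\emap$.

\section{Monitoring Algorithm}
\label{sec:algo}

In this section, we state \Monitor{}. Its authors leave the
representation of gates open. We represent a gate by recording which of
its propositions have been replaced by constants.

\subsection{Monitor State}
\label{subsec:state}

Each nonatomic node $n=\gamma^{J,\nu}$ has a formula $\Psi_w(n)$. For
$\neg$, $\vee$, and $\downarrow$, it is the one listed above. For
$\gamma=\alpha\until_I\beta$, it is $U_J$, where
\begin{gather*}
  U_K:=A_K\vee(C_K\wedge U_{K+1}),\\
  A_K:=\tp^K\wedge\mc_I^{K,J}\wedge\beta^{K,\nu}\wedge
       (\ntp^K\to\alpha^{K,\nu}),
  \qquad
  C_K:=\tp^K\to\alpha^{K,\nu},
\end{gather*}
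and $U_{K+1}:=\false$ for the last letter $K$. For
$\gamma=\nxt_I\alpha$, it is $\false$ if $I=\{0\}$, and otherwise
\[
  \begin{array}{ll}
    (M_J\wedge\neg\tp^J)\vee(M_{J+1}\wedge\tp^J)
      & \text{if $J$ is a gap,}\\[2pt]
    (M_{J+1}\wedge\tp^{J+1})\vee(M_{J+2}\wedge\neg\tp^{J+1})
      & \text{if $J+1$ is a gap,}\\[2pt]
    M_{J+1} & \text{in the remaining case.}
  \end{array}
\]
Again, disjuncts for missing letters are dropped, an empty disjunction
is $\false$, and the past connectives are mirrored. These are the gate
formulas of~\cite{BKZ19}, with until rebracketed by distributivity and
with constant parts of next simplified away. They satisfy
\begin{equation}
  \label{eq:sem}
  \theta_w(n)=\theta_w(\Psi_w(n)).
\end{equation}
Indeed, the extra conjunct $\ntp^K\to\alpha^{K,\nu}$ is $\true$ at a
time point. At a gap it is $\bot$ or $\true$, and it is conjoined with
$\tp^K$, which is $\bot$.

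The state consists of the current observation $w$ and of \emph{gates}
for finitely many nonatomic nodes. The gate of $n$ is an assignment
$\eta_n$ to the propositions of $\Psi_w(n)$. Its value is
$\val(n):=\eta_n(\Psi_w(n))$, and \emph{live in $n$} means live in
$\Psi_w(n)$ under $\eta_n$. For a leaf $p$, we put
$\val(p):=\theta_w(p)$, which can be read off the observation.

\subsubsection*{Copying Gates.}

Let $w'$ equal $w$ or result from $w$ by (T1), (T3.1), or (T3.2). A
proposition of $w'$ \emph{descends} from a proposition $p$ of $w$ if it
is obtained from $p$ by replacing each letter with a letter of $w'$
contained in it and, for a node, possibly extending the valuation.

Let $n'$ descend from a nonatomic node $n$. Then $\Psi_{w'}(n')$ is
$\Psi_w(n)$ with its propositions renamed to descendants, unless a gap
$K$ is split and $\Psi_w(n)$ is a formula for a temporal connective that
mentions $K$. In that case, it changes as follows.
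\begin{itemize}
\item For until and since, the pair $A_K,C_K$ is repeated, with
  renaming, once for each piece of $K$ over which the new formula
  ranges.
\item For next and previous, each new disjunct is a renamed old
  disjunct, up to the sign of its $\tp$-literal. To see this for next,
  let $L<T<R$ be the pieces. The old disjuncts contain $M_K$ and
  $M_{K+1}$. The new ones contain $M_L$ and $M_T$ if $n'$ is at $K-1$ or
  $L$, and $M_R$ and $M_{K+1}$ if $n'$ is at $T$ or $R$. Previous is
  symmetric, except that for $\tau=0$ the formula at $T$ has no
  disjuncts.
\end{itemize}
In all cases, each proposition $p'$ of the new formula descends from
exactly one proposition $\pi(p')$ of the old one. The \emph{copy} of the
gate of $n$ to $n'$ is the assignment $\eta_n\circ\pi$.

\subsection{Algorithmic Details}
\label{subsec:algo}

The monitor uses three procedures. In~\cite{BKZ19}, $\Up$ is called
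\textsf{PropagateTruthValue}, $\Down$ is called
\textsf{PropagateDataValue}, and $\Settle$ is \textsf{Instantiate}
followed by a test. We write $p[x\mapsto d]$ for the node $p$ with its
valuation extended by $x\mapsto d$.

\begin{tabbing}
  \qquad\=\qquad\=\qquad\=\kill
  $\Up(p)$:\\
  \>\textbf{if} $p$ is a root at a time point $\{\tau\}$ \textbf{then}
    output $(\tau,\val(p))$\\
  \>\textbf{foreach} gate $n$ in which $p$ is live \textbf{do}\\
  \>\>$\eta_n(p):=\val(p)$\\
  \>\>\textbf{if} $\val(n)\neq\bot$ \textbf{then} $\Up(n)$\\[6pt]
  $\Settle(n)$:\\
  \>$\eta_n(p):=\val(p)$ for all timing propositions and $\true$-nodes
    $p$ in the formula of $n$\\
  \>\textbf{if} $\val(n)\neq\bot$ \textbf{then} $\Up(n)$\\[6pt]
  $\Down(p,x\mapsto d)$:\\
  \>$p':=p[x\mapsto d]$; \ $\mathit{fresh}:=$ ($p'$ is nonatomic and has
    no gate)\\
  \>\textbf{if} $\mathit{fresh}$ \textbf{then} copy the gate of $p$ to
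    $p'$\\
  \>\textbf{if} $\val(p')\neq\bot$ \textbf{then} $\Up(p')$\\
  \>\textbf{else if} $\mathit{fresh}$ \textbf{then foreach} node
    $q[x\mapsto d]$ live in $p'$ \textbf{do} $\Down(q,x\mapsto d)$
\end{tabbing}

Initially, each nonatomic node $\gamma^{[0,\infty),\emap}$ gets the gate
that is $\bot$ everywhere, and these gates are settled top down. As in
the proof in~\cite{BKZ19}, transformations are processed one at a time.
A transformation from $w$ to $w'$ is handled as follows.
\begin{description}
\item[(T1)] Call a gate \emph{touched} if one of its live propositions
  mentions $K$. Replace the gate of each $\gamma^{J,\nu}$ by its copies
  to the nodes $\gamma^{J',\nu}$ of $w'$ with $J'\subseteq J$. If the
  root at $K$ had a Boolean value $b$, output $(\tau,b)$. Settle the
  copies of the touched gates top down.
\item[(T2)] Still over the letters of $w$, give the leaf $\tp^K$ the
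  value $\false$ and run $\Up(\tp^K)$, skipping the gates at $K$ in the
  outermost loop. Then delete the gates at $K$, and restrict every other
  $\eta_n$ to the propositions of $\Psi_{w'}(n)$.
\item[(T3.1)] Call $\Up(p)$ for each atomic node $p$ at $\{\tau\}$ that
  is live in some gate and now has a Boolean value.
\item[(T3.2)] Copy each gate to the same node of $w'$. This affects only
  the gates at $\{\tau\}$ of the subformula $\freeze{r}{x}\alpha$, whose
  single proposition $q$ becomes $q[x\mapsto d]$. For each of these in
  which $q$ was live, call $\Down(q,x\mapsto d)$.
\end{description}

\section{Correctness}
\label{sec:correct}

In this section, we prove the main theorem from the following invariant.

\begin{definition}
  The gate of $n$ is \emph{correct} if $\eta_n\preceq\theta_w$. A
  proposition $p$ is \emph{waiting} if it is a leaf or has a gate, and
  $\val(p)=\bot$. If $p$ is live in $n$ but not waiting, then $(n,p)$ is
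  a \emph{defect in $n$ at $p$}. If a root $p$ at a time point has a
  Boolean value and its verdict has not been output, this also counts as
  a defect at $p$. A state is \emph{stable} if all roots have gates, all
  gates are correct, and there are no defects.
\end{definition}

\begin{theorem}
  \label{thm:main}
  \Monitor{} is observationally sound and complete.
\end{theorem}
\begin{proof}
  By Lemma~\ref{lem:stable} below, each iteration ends in a stable
  state. In such a state, $\val(n)=\theta_w(n)$ for every gate, by
  induction on the formula of $n$. Indeed, every $p$ that is live in $n$
  is waiting. So $\theta_w(p)=\val(p)=\bot$, by definition for a leaf
  and by the induction hypothesis otherwise. As
  $\eta_n\preceq\theta_w$, Lemma~\ref{lem:kleene}(b) and~\eqref{eq:sem}
  give $\val(n)=\theta_w(\Psi_w(n))=\theta_w(n)$.

  Completeness follows, since no Boolean root at a time point lacks its
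  verdict. For soundness, a verdict $(\tau,b)$ is output only when the
  root at $\{\tau\}$ has the value $b$, or is a copy of a root with this
  value. By Lemma~\ref{lem:stable}, its value is still $b$ at the end of
  the iteration, when it agrees with $\theta_w$.
\end{proof}

It remains to establish stability. The first lemma says that copying
neither loses a Boolean value nor revives an input.

\begin{lemma}
  \label{lem:copy}
  Let $n'$ descend from a nonatomic node $n$, let $\Psi=\Psi_w(n)$ and
  $\Psi'=\Psi_{w'}(n')$, and let $\eta'=\eta\circ\pi$ for an assignment
  $\eta$. If a gap $K$ is split, assume that
  $\eta(\tp^K)=\eta(\ntp^K)=\bot$, as is the case for every
  $\eta\preceq\theta_w$.
  \begin{enumerate}
  \item[(a)] $\eta(\Psi)\preceq\eta'(\Psi')$, with equality unless a gap
    $K$ is split and $\tp^K$ is live in $\Psi$.
  \item[(b)] If $p'$ is live in $\Psi'$ under $\eta'$, then $\pi(p')$ is
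    live in $\Psi$ under $\eta$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $\Psi'$ is a renaming of $\Psi$, there is nothing to prove. Two
  cases remain.

  \emph{Until and since.} Let $A$, $C$, and $u$ be the values of $A_K$,
  $C_K$, and $U_{K+1}$, so that $U_K$ has the value
  $v=A\vee(C\wedge u)$. For each piece $X$, the formulas $A_X$ and $C_X$
  again have the values $A$ and $C$. By distributivity and absorption,
  \[
    A\vee(C\wedge v)=A\vee(C\wedge A)\vee(C\wedge u)=v.
  \]
  Hence every $U_X$ has the value $v$, and the subformulas that do not
  belong to a piece keep their values. This proves~(a), with equality.

  For~(b), take an occurrence that makes $p'$ live. Each subformula
  around the corresponding occurrence of $\pi(p')$ has the same value as
  a subformula around $p'$, namely $\bot$, with one exception. If $p'$
  lies in $C_X$ and $X$ is not the innermost piece, we know that
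  $C\wedge v=\bot$ but need $C\wedge u=\bot$. Since $C=\bot$, this fails
  only if $u=\false$. But then $A=v=\bot$. So $\pi(p')$, which is
  $\tp^K$ or $\alpha^{K,\nu}$, is live through its occurrence in $A_K$.

  \emph{Next and previous.} Every old or new disjunct contains a
  $\tp$-literal with the value $\bot$. So no disjunct is $\true$, and a
  proposition is live iff it has the value $\bot$ and lies in a disjunct
  with the value $\bot$. Each new disjunct has the value of the old one
  from which it stems. This gives~(b). Moreover, if
  $\eta(\Psi)=\false$ then $\eta'(\Psi')=\false$, and if
  $\eta(\Psi)=\bot$ then $\tp^K$ is live. This gives~(a).
\end{proof}

\begin{lemma}
  \label{lem:mono}
  If $p'$ descends from $p$, then $\theta_w(p)\preceq\theta_{w'}(p')$.
  Consequently, copies of correct gates are correct.
\end{lemma}
\begin{proof}
  For leaves, observe that time points stay time points, the sets $K-J$
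  can only shrink, and interpretations and valuations can only grow. For
  nonatomic nodes, we use induction on the formula. By~\eqref{eq:sem},
  Lemma~\ref{lem:copy}(a), and the induction hypothesis,
  \[
    \theta_w(p)=\theta_w(\Psi_w(p))
    \preceq(\theta_w\circ\pi)(\Psi_{w'}(p'))
    \preceq\theta_{w'}(\Psi_{w'}(p'))=\theta_{w'}(p').
  \]
  Finally, $\eta_n\preceq\theta_w$ implies
  $\eta_n\circ\pi\preceq\theta_w\circ\pi\preceq\theta_{w'}$.
\end{proof}

We turn to the procedures. A call \emph{repairs} a set of defects if it
terminates, keeps all gates correct, and leaves only defects that
existed before the call and are not in the set.

\begin{lemma}
  \label{lem:repair}
  Assume that all gates are correct.
  \begin{enumerate}
  \item[(a)] If $\val(p)$ is Boolean, then $\Up(p)$ repairs the defects
    at $p$.
  \item[(b)] $\Settle(n)$ repairs the defects at $n$, and the defects in
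    $n$ at timing propositions and $\true$-nodes.
  \item[(c)] Let $p=\gamma^{J,\nu}$ be atomic or have a gate, and let
    $x$ be frozen above $\gamma$ and undefined in $\nu$. If there is no
    defect in any gate of $\gamma$ or its subformulas, then
    $\Down(p,x\mapsto d)$ repairs the defects at $p[x\mapsto d]$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) Recursive calls are made on nodes and move toward the roots, so we
  may assume the claim for them. The first line outputs a missing
  verdict. By correctness and~\eqref{eq:sem},
  $\val(p)\preceq\theta_w(p)$, and hence $\val(p)=\theta_w(p)$. Each
  assignment $\eta_n(p):=\val(p)$ thus keeps the gate correct. It
  removes the defect $(n,p)$, and by Lemma~\ref{lem:kleene}(a) it makes
  nothing live. The only value it can change is $\val(n)$. So new
  defects can arise only at $n$, and only if $\val(n)$ is Boolean, in
  which case $\Up(n)$ repairs them.

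  (b) The assignments keep the gate correct and remove the stated
  defects in $n$. As in~(a), new defects can arise only at $n$. Either
  $n$ is waiting and there is no defect at $n$, or $\Up(n)$ is called.

  (c) We use induction on $\gamma$. If $p'$ is fresh, its new gate is
  correct by Lemma~\ref{lem:mono}, and any new defects are in this gate.
  Now $p'$ is a leaf or has a gate. If its value is Boolean, nothing is
  live in it, and $\Up(p')$ repairs the defects at $p'$. Otherwise $p'$
  is waiting, and there is no defect at $p'$.

  It remains to consider a defect $(p',q')$ in a fresh gate. By
  Lemma~\ref{lem:copy}(b), $q:=\pi(q')$ is live in $p$, so $q$ is
  waiting. Thus $q'\neq q$. Hence $q$ is a node of a direct subformula
  of $\gamma$, it is atomic or has a gate, and $q'=q[x\mapsto d]$. The
  gates of proper subformulas of $\gamma$ are still free of defects. By
  the induction hypothesis, the calls in the loop therefore repair all
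  defects of this form.
\end{proof}

\begin{lemma}
  \label{lem:stable}
  The state is stable after the initialization and after each
  transformation. Furthermore, a Boolean value of a gate never changes
  and is inherited by its copies.
\end{lemma}
\begin{proof}
  The second claim follows from Lemmas~\ref{lem:kleene}(a)
  and~\ref{lem:copy}(a), as entries of gates change only from $\bot$ to
  Boolean values. The restriction in (T2) is checked below. All roots
  have gates by construction. In each case, we show that the gates are
  correct, and that every defect is repaired by one of the monitor's
  calls according to Lemma~\ref{lem:repair}.

  \emph{Initialization.} The gates are trivially correct, and every
  nonatomic node occurring in them has a gate. The only Boolean leaves
  are timing propositions and $\true$-nodes. So settling all gates
  repairs all defects.

  \emph{Transformation (T1).} The copies are correct by
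  Lemma~\ref{lem:mono}. Let $(n',p')$ be a defect after copying. By
  Lemma~\ref{lem:copy}(b), $p:=\pi(p')$ was live in the original of
  $n'$, and so it was waiting. Suppose that $p'$ is a leaf. Its value
  differs from that of $p$, so $p$ is a timing proposition that mentions
  $K$. Hence $\Settle(n')$ is called. Suppose that $p'$ is not a leaf.
  Its gate is a Boolean copy of the gate of $p$, whose value was $\bot$.
  By Lemma~\ref{lem:copy}(a), the latter is touched, and $\Settle(p')$
  is called. The same argument covers the missing verdict of a root
  whose original had the value $\bot$. If the original was Boolean, the
  verdict was output earlier or is the explicit output for $\tau$.

  \emph{Transformation (T2).} Let $\theta^*$ be the assignment to the
  propositions of $w$ that maps $\tp^K$ to $\false$, agrees with
  $\theta_w$ on all other leaves, and satisfies~\eqref{eq:sem}. For each
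  nonatomic node $n$ not at $K$, the definition of $\Psi$ shows:
  \begin{quote}
    ($*$) $\Psi_{w'}(n)$ arises from $\Psi_w(n)$ by substituting
    $\false$ for $\tp^K$ and dropping the disjuncts that become false
    and the conjuncts that become true.
  \end{quote}
  By induction on formulas, $\theta_w\preceq\theta^*$, and $\theta^*$
  agrees with $\theta_{w'}$ on the propositions of $w'$. With $\theta^*$
  in place of $\theta_w$, the gates are thus correct and all defects are
  at $\tp^K$. The proof of Lemma~\ref{lem:repair}(a) shows that
  $\Up(\tp^K)$ repairs them, except in the skipped gates, which are
  deleted. In the other gates, $\tp^K$ is then not live. By
  Lemma~\ref{lem:kleene}, setting it to $\false$ would change no gate's
  value and make nothing live. By~($*$), the same holds for the
  restriction to $\Psi_{w'}(n)$. The remaining live propositions do not
  mention $K$, so they are still waiting.

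  \emph{Transformation (T3.1).} The formulas do not change, and the
  gates stay correct by Lemma~\ref{lem:mono}. All defects are at atomic
  nodes at $\{\tau\}$ that have become Boolean, and $\Up$ is called on
  these.

  \emph{Transformation (T3.2).} The copies are correct by
  Lemma~\ref{lem:mono}, and no leaf or gate changes its value. So every
  defect has the form $(n,q[x\mapsto d])$, where $n$ is a gate of
  $\freeze{r}{x}\alpha$ in which $q$ was live. This $q$ was waiting, so
  it is atomic or has a gate. There is no defect in a gate of $\alpha$
  or its subformulas. Hence Lemma~\ref{lem:repair}(c) applies to each
  call of $\Down$ in turn.
\end{proof}

\section{Comparison with the Published Pseudocode}
\label{sec:compare}

The proof of Theorem~\ref{thm:main} is now complete. In this section, we
check that Section~\ref{sec:algo} describes the algorithm
of~\cite[Listings~6--13]{BKZ19}.

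\subsection{Tests on Gates}

A gate denotes a Boolean function of its unassigned propositions. The
published tests \textsf{IsBool} and \textsf{Contains} ask whether this
function is constant and whether it depends on a given proposition. Ours
ask whether the gate's value is Boolean and whether the proposition is
live.

\begin{example}
  \label{ex:hazard}
  Let $\phi=\nxt_{[0,\infty)}\true$, and split $w_0$ first at $1$ and
  then at $2$. After instantiation, the gate of the root at $\{1\}$ is
  $\tp^{(1,2)}\vee\neg\tp^{(1,2)}$. This is a tautology, so the
  published test leads to the verdict $(1,\true)$. However, the
  three-valued semantics gives $\bot\vee\neg\bot=\bot$. On a literal
  reading, both \cite[Lemma~5.2(2)]{BKZ19} and observational soundness
  therefore fail.
\end{example}

So this gate must be treated as undetermined. The invariant stated for
the graph data structure in~\cite[Section~5.2]{BKZ19} demands the same.
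No other gate is affected.

\begin{lemma}
  \label{lem:tests}
  Consider a gate that arises in the monitor and is not a next or
  previous gate that simplifies to $\tp^K\vee\neg\tp^K$. Its function
  depends on exactly its live propositions. In particular, the function
  is constant iff the gate's value is Boolean.
\end{lemma}
\begin{proof}
  Assigning Boolean values to all live propositions leaves none live, so
  it fixes the gate's value. Hence the function depends on no other
  proposition. The converse is clear when no proposition is repeated
  after constant propagation. Otherwise, a next or previous gate has the
  form $(X\wedge\tp)\vee(Y\wedge\neg\tp)$, for conjunctions $X$ and $Y$
  of distinct propositions. It depends on the live propositions of $X$
  and $Y$, and it depends on $\tp$ unless $X$ and $Y$ are the same
  constant. The constant $\false$ leaves nothing live, and $\true$ is
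  the excluded case.

  For until and since, we treat the formulas $U_K$ from the inside out.
  Write
  \[
    U_K=\big(\tp\wedge M\wedge(\ntp\to a)\big)\vee
        \big((\tp\to a)\wedge U\big).
  \]
  The five arguments share no propositions. By induction, each argument
  with the value $\bot$ is nonconstant and depends on its live
  propositions. So it suffices to show that $U_K$ depends on each live
  argument. Setting $\tp=\false$ gives $F_0=U$. Setting $\tp=\true$
  gives $F_1=M\vee(a\wedge U)$ for $\ntp=\false$, and
  $F_2=a\wedge(M\vee U)$ for $\ntp=\true$. If the monitor has assigned
  $\tp$, then $U_K$ is $F_0$ or $F_1$, in which no argument is repeated.
  Otherwise $\ntp$ is unassigned too, and the following table applies.
  \[
    \begin{array}{c|l|l}
      \text{live} & \text{possible only if} & \text{witness}\\ \hline
      U & U=\bot & F_0\text{ depends on }U\\
      M & a\neq\true\text{ or }U\neq\true & F_1\text{ depends on }M\\
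      a & M\neq\false\text{ or }U\neq\false & F_2\text{ depends on }a\\
      \ntp & M\neq\false\text{ and }a\neq\true
        & F_1\neq F_2\text{ at }M=\true,\ a=\false\\
      \tp & M\neq\false\text{ and }U\neq\true\text{, or}
        & F_0\neq F_1\text{ at }M=\true,\ U=\false\\
      & a\neq\true\text{ and }U\neq\false
        & F_0\neq F_2\text{ at }a=\false,\ U=\true
    \end{array}
  \]
  In every row, $U_K$ depends on the live argument.
\end{proof}

\subsection{State Updates}

Our copying is \textsf{Clone} followed by \textsf{Rename},
\textsf{RefineUntil}, or \textsf{RefineNext}. We have supplied the past
connectives and the split at $\tau=0$, which the listings omit. The
remaining differences concern only bookkeeping.
\begin{itemize}
\item In the initialization and in (T1), the listings build and settle
  one gate at a time, top down, whereas we build all gates first. The
  result is the same, because $\Settle(n)$ changes only $n$ and gates of
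  formulas above it.
\item In (T1), the listings do not rewrite untouched gates. Our copies
  of these gates denote the same functions as the originals. To see
  this, assign arbitrary Boolean values to the live propositions, none
  of which mentions $K$. The original becomes Boolean, and by
  Lemma~\ref{lem:copy}(a) the copy gets the same value.
\item In (T3.2), the listings rename each freeze gate just before its
  call of $\Down$. Two such gates differ on a variable frozen above the
  quantifier. Below the quantifier, $\Down$ and $\Up$ leave such
  variables unchanged, so the call for one gate never reaches the other.
\end{itemize}

\section{Related Work}
\label{sec:related}

\subsubsection*{Out-of-order Monitoring.}

The semantics, the gates, and the algorithm are due to Basin, Klaedtke,
and Z\u{a}linescu~\cite{BKZ19}. So is the conjunct
$\ntp^K\to\alpha^{K,\nu}$, which they introduce to retain the
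information needed for a split, and which settles the exceptional case
in Lemma~\ref{lem:copy}. They also state a monotonicity theorem similar
to Lemma~\ref{lem:mono}. Their conference paper~\cite{BKZ17} treats the
future fragment without next, where Example~\ref{ex:hazard} cannot
arise. The tool POL\'IMON~\cite{Kla24} implements the approach and
refers to~\cite{BKZ19} for its foundations. TimelyMon~\cite{RST24} is a
different monitor for out-of-order events, built on a dataflow
framework. We know of no later proof of the theorem considered here.

\subsubsection*{Proof Techniques.}

The shape of our invariant is familiar from worklist
algorithms~\cite{Kil73} and local fixed-point solvers~\cite{LS98,HKS10}:
stored values are safe, and every unsatisfied dependency is scheduled
for repair. What we add is its use for a circuit whose gates are split
and cloned, which Lemma~\ref{lem:copy} makes possible. The absorption
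step in that lemma is an algebraic form of the classical invariance of
until under stuttering~\cite{Lam83}. A mismatch between the Kleene value
of a formula and its Boolean function is known as a hazard, and the gate
in Example~\ref{ex:hazard} is the standard hazard of a
multiplexer~\cite{IKL18}.

\section{Conclusion}
\label{sec:concl}

We have derived the soundness and completeness of \Monitor{} from a
local invariant, without characterizing the set of gates that the
monitor maintains. The one change to the algorithm is that the gate
$\tp\vee\neg\tp$ stays undetermined, and the theorem is false without
it. Like the original proof, ours concerns the algorithm at the level of
gates. It does not verify garbage collection or the optimized data
structures of the implementations.

\end{document}
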